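\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\wkl}{\mathsf{WKL}_0}
\newcommand{\rt}{\mathsf{RT}}
\newcommand{\srt}{\mathsf{SRT}}
\newcommand{\rrt}{\mathsf{RRT}}
\newcommand{\srrt}{\mathsf{SRRT}}
\newcommand{\dnr}{\mathsf{DNR}}
\newcommand{\coh}{\mathsf{COH}}
\newcommand{\ts}{\mathsf{TS}}
\newcommand{\fs}{\mathsf{FS}}
\newcommand{\D}{\mathsf{D}}

\title[Stability, pigeonhole principles and rainbows]{Stable Ramsey's theorem, pigeonhole principles and rainbows in $\omega$-models}
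\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an $\omega$-model of weak K\"onig's lemma and stable Ramsey's theorem for pairs which contains no function diagonally non-computable relative to the halting set. The rainbow Ramsey, Erd\H{o}s--Moser, thin set and free set theorems for pairs all fail in this model. This answers a question of Patey, and strengthens the separation of $\srt^2_2$ from $\rt^2_2$ due to Monin and Patey. We then determine all implications over $\omega$-models from the pigeonhole principles for $\Delta^0_n$ sets to the rainbow Ramsey and diagonal non-computability hierarchies. The principle for $\Delta^0_n$ sets yields diagonalization against $\emptyset^{(n-2)}$ but not against $\emptyset^{(n-1)}$. All these principles together, even with $\rt^2_2$ and weak K\"onig's lemma, do not imply the rainbow Ramsey theorem for triples.
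\end{abstract}

\maketitle

\section{Introduction}

Reverse mathematics compares theorems by their provability from one another over a base theory $\rca$. An implication may fail for lack of induction, or because one theorem produces sets which the other does not. Separations of the second kind are witnessed by $\omega$-models, that is, by Turing ideals.

Ramsey's theorem for pairs ($\rt^2_2$) illustrates the difference. Cholak, Jockusch and Slaman~\cite{CJS} split it into the cohesiveness principle ($\coh$) and its restriction $\srt^2_2$ to the colorings $f$ such that $\lim_s f(x,s)$ exists for every $x$. Chong, Slaman and Yang~\cite{CSY} separated $\srt^2_2$ from $\rt^2_2$ with a model in which $\Sigma^0_2$ induction fails. Monin and Patey~\cite{MP} later obtained an $\omega$-model. We show that $\srt^2_2$ also fails to yield much weaker statements about arbitrary colorings of pairs.

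\subsection{The rainbow Ramsey theorem and stability}

\begin{definition}
A coloring $f:[\N]^n\to\N$ is \emph{2-bounded} if it takes each value at most twice. A set $R$ is a \emph{rainbow} for $f$ if $f$ is injective on $[R]^n$, and is \emph{thin} for $f$ if $f([R]^n)\neq\N$. The principle $\rrt^n_2$ asserts that 2-bounded colorings of $[\N]^n$ have infinite rainbows, and $\ts(n)$ asserts that colorings of $[\N]^n$ have infinite thin sets.
\end{definition}

\begin{definition}
A function $g$ is \emph{d.n.c.\ relative to $X$} if $g(e)\neq\Phi^X_e(e)$ for all $e$. The principle $\dnr[\emptyset^{(n)}]$ asserts that for every $X$, some function is d.n.c.\ relative to $X^{(n)}$.
\end{definition}

The principle $\rrt^2_2$ is very weak: Csima and Mileti~\cite{CM} showed that every 2-random set solves its computable instances. Miller proved it equivalent to $\dnr[\emptyset']$ (see \cite[Theorem~2.2]{Pat}). Patey~\cite{Pat} used this equivalence to derive it from each of $\ts(2)$, the Erd\H{o}s--Moser theorem $\mathsf{EM}$ and the increasing polarized Ramsey theorem $\mathsf{IPT}^2_2$. He observed that it fails in the model of Chong, Slaman and Yang, and asked whether it fails in some $\omega$-model of $\srt^2_2$ \cite[Question~2.13]{Pat}. He posed this as a stronger form of the problem of separating $\srt^2_2$ from $\rt^2_2$.

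The model of Monin and Patey contains no set whose jump has PA degree over $\emptyset'$. This does not settle the question, since almost every set has such a jump and still computes a function d.n.c.\ relative to $\emptyset'$. Our first theorem answers it.

\begin{theorem}\label{thm:A}
There is an $\omega$-model of $\wkl+\srt^2_2$ which contains no function d.n.c.\ relative to $\emptyset'$. In particular it is not a model of $\rrt^2_2$.
\end{theorem}

We preserve a property which involves both a set $Z$ and its jump: no $Z'$-computable function \emph{with a $Z$-computable bound} is d.n.c.\ relative to $\emptyset'$. The argument does not use the theorem of Monin and Patey, and gives a short proof of it.

\subsection{The pigeonhole hierarchy}

\begin{definition}
For $n\geq2$, the principle $\D^n_2$ asserts that for every $Z$ and every $\Delta^{0,Z}_n$ set $A$, there is an infinite subset of $A$ or of $\overline A$.
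\end{definition}

The principles $\D^2_2$ and $\srt^2_2$ have the same $\omega$-models~\cite{CJS}. Monin and Patey~\cite{MPhyp} proved that $\D^n_2$ admits low$_n$ solutions, so it does not imply $\dnr[\emptyset^{(n)}]$. The hierarchy was studied further by Benham et al.~\cite{Ben} and by Le Hou\'erou, Levy Patey and Mimouni~\cite{LPM}. We lower the bound by one jump, which is optimal. Theorem~\ref{thm:A} is the case $n=2$.

\begin{theorem}\label{thm:B}
For every $n\geq2$, there is an $\omega$-model of $\wkl+\D^n_2$ which contains no function d.n.c.\ relative to $\emptyset^{(n-1)}$.
\end{theorem}

Since $\rrt^n_2$ implies $\dnr[\emptyset^{(n-1)}]$ \cite[Corollary~2.6]{Pat}, it does not follow from $\D^n_2$. One might expect it to follow from a higher pigeonhole principle. This is true for pairs, but a different argument shows that it is false for triples.

\begin{theorem}\label{thm:C}
There is an $\omega$-model of $\wkl+\rt^2_2$ which satisfies $\D^n_2$ for every $n$, and in which both $\rrt^3_2$ and $\ts(3)$ fail.
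\end{theorem}

\begin{corollary}\label{cor:D}
Let $n,m\geq2$ and $\ell\geq0$. Over $\omega$-models, with or without $\wkl$:
\begin{itemize}
\item[(i)] $\D^n_2$ implies $\dnr[\emptyset^{(\ell)}]$ if and only if $\ell\leq n-2$;
\item[(ii)] $\D^n_2$ implies $\rrt^m_2$ if and only if $m=2$ and $n\geq3$.
\end{itemize}
\end{corollary}

We also show that $\coh$ and the stable rainbow Ramsey theorem together imply $\rrt^2_2$ over $\omega$-models (Theorem~\ref{thm:coh}). This answers the $\omega$-model version of a second question of~\cite{Pat}.

\subsection{Notation}

We write $F<X$ if every member of $F$ is below every member of $X$. The letters $F,\rho,\tau$ denote finite sets. We write $\Phi^{Z\oplus F}_e(x)\downarrow$ if the computation halts in fewer than $\max F$ steps and asks no question about $F$ beyond $\max F$.

A \emph{Scott ideal} is an $\omega$-model of $\wkl$. A \emph{Scott code over $Z$} is a set $W=\bigoplus_aW_a$ such that $W_0=Z$ and the following holds for all $a,e,n$. If the $e$th binary tree primitive recursive in $W_0\oplus\dots\oplus W_a$ has a node of length $n$, then it contains $W_{\langle a,e\rangle+1}{\upharpoonright}n$. The Scott codes over $Z$ form a $\Pi^{0,Z}_1$ class, which is non-empty since the columns can be chosen one after the other. The columns of $W$ form a Scott ideal. From an index of a non-empty $\Pi^0_1$ class relative to finitely many columns, one computes the number of a column belonging to it.

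A Scott ideal is a Boolean algebra of sets. Given a code $W$, we identify an ultrafilter $U$ on this algebra with $\{a:W_a\in U\}$. The non-principal ultrafilters then form a non-empty $\Pi^{0,W'}_1$ class.

\section{Tame sets}

Fix a set $J\subseteq\N^2$. A function $g$ \emph{escapes $J$ on $D$} if $(e,g(e))\notin J$ for every $e\in D$. We omit $D$ when $D=\N$.

\begin{definition}[Tameness]
A set $D\leq_TZ'$ is \emph{$Z$-small} if some $Z'$-computable function, bounded by a $Z$-computable function, escapes $J$ on $D$. The set $Z$ is \emph{tame} if $J$ is c.e.\ in $Z'$ and $\N$ is not $Z$-small.
\end{definition}

The $Z$-small sets form an ideal in the algebra of $Z'$-computable sets. The example to keep in mind is the graph $J$ of $e\mapsto\Phi^{\emptyset'}_e(e)$. For this $J$ the empty set is tame, and no tame set computes a function d.n.c.\ relative to $\emptyset'$. A link between two-sided immunity and computably bounded d.n.c.\ functions appears in~\cite{Blog}, and invariants mixing two levels of the jump are used in~\cite{Ben,LPM}.

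\begin{lemma}\label{lem:basis}
If $Z$ is tame, then every non-empty $\Pi^{0,Z}_1$ subclass of $2^\N$ has a member $X$ such that $Z\oplus X$ is tame.
\end{lemma}

\begin{proof}
We build a decreasing sequence of non-empty $\Pi^{0,Z}_1$ classes and take $X$ in the intersection. There is one step for each functional $\Phi$ and each $\Pi^{0,Z}_1$ formula $\theta(X,e,v,x)$. The step ensures that $(\exists x)\theta(X,e,v,x)$ does not define the graph of a total function which escapes $J$ and is bounded by a total $\Phi^{Z\oplus X}$. Let $\Pc$ be the current class.

If $\Phi^{Z\oplus X}(e)\uparrow$ for some $e$ and some $X\in\Pc$, restrict $\Pc$ to the sets with this property. Do likewise if $\theta(X,e,v,x)$ holds for some $X\in\Pc$, some $x$ and some $(e,v)\in J$.

Otherwise, compactness gives a $Z$-computable $h$ which bounds $\Phi^{Z\oplus X}$ for all $X\in\Pc$. The set
\[
E=\{(e,v):(\exists x)(\exists X\in\Pc)\,\theta(X,e,v,x)\}
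\]
is c.e.\ in $Z'$ and disjoint from $J$. As $Z$ is tame, there is an $e$ such that $(e,v)\notin E$ for all $v\leq h(e)$. So every member of $\Pc$ already satisfies the requirement.
\end{proof}

The next lemma will let us diagonalize on several sets at once, even if they are disjoint.

\begin{lemma}\label{lem:product}
Let $W$ be tame, let $h$ be $W$-computable, and let $D_1,\dots,D_q\leq_TW'$ be sets which are not $W$-small. Let $E\subseteq(\N^2)^q$ be c.e.\ in $W'$ and disjoint from $J^q$. Then there are $e_1\in D_1,\dots,e_q\in D_q$ such that $E$ contains no tuple $(e_j,v_j)_{j\leq q}$ with $v_j<h(e_j)$ for all $j$.
\end{lemma}

\begin{proof}
By induction on $q$. For $q=0$, the set $E$ is empty. Suppose that $q>0$ and that the conclusion fails. For $e\in D_q$, let $E_e$ be the set of $(q-1)$-tuples which can be completed to a member of $E$ by a pair $(e,v)$ with $v<h(e)$. The conclusion fails for $E_e$ and $D_1,\dots,D_{q-1}$. By the induction hypothesis, $E_e$ meets $J^{q-1}$.

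Given $e\in D_q$, we can therefore find with oracle $W'$ a member of $E$ whose first $q-1$ pairs are in $J$, and whose last pair is $(e,v)$ with $v<h(e)$. As $E\cap J^q=\emptyset$, we have $(e,v)\notin J$. So $D_q$ is $W$-small, a contradiction.
\end{proof}

\section{Forcing with tuples of ultrafilters}\label{sec:forcing}

Throughout this section we fix the following objects:
\begin{itemize}
\item a tame Scott code $W$, with ideal $\Mc$, and a $W'$-computable partition $A_0\sqcup A_1=\N$;
\item a non-empty $\Pi^{0,W'}_1$ class $\Sc$ of non-principal ultrafilters on $\Mc$;
\item families $R_0,R_1,\dots$ of finite sets, uniformly c.e.\ in one member of $\Mc$;
\item for each $r$ and each $F\in R_r$, a set $Y_{r,F}\in\Mc$ which belongs to every $U\in\Sc$.
\end{itemize}
``Small'' means $W$-small. For Theorem~\ref{thm:A}, the class $\Sc$ consists of all non-principal ultrafilters, $R_r$ consists of the finite sets refuting the $r$th $\Pi^0_1$ formula, and $Y_{r,F}=\N$.

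A \emph{Mathias pair} $(F,X)$ consists of a finite set $F$ and a set $X\in\Mc$ with $F<X$. A pair $(F',X')$ \emph{extends} it if $F\subseteq F'\subseteq F\cup X$ and $X'\subseteq X$. The pair $(F,X)$ \emph{avoids} $r$ if $F\cup\tau\notin R_r$ for every finite $\tau\subseteq X$. This relation is decidable in $W'$ and is preserved by extension. A descending sequence of pairs $(F_s,X_s)$ \emph{avoids} $r$ if one of its terms does. It \emph{meets} $r$ if $F_s\in R_r$ and $X_s\subseteq Y_{r,F_s}$ for some $s$.

\begin{theorem}\label{thm:generic}
There is a descending sequence of Mathias pairs $(F_s,X_s)$ such that:
\begin{itemize}
\item[(G1)] $G=\bigcup_sF_s$ is an infinite subset of $A_0$ or of $A_1$, and each $X_s$ belongs to some $U\in\Sc$.
\item[(G2)] The sequence meets or avoids each $r$.
\item[(G3)] For all computable functions $\alpha(e,u)$ and $\beta(e,v,x)$, one of the following holds:
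\begin{itemize}
\item[(a)] for some $e$, the sequence avoids $\alpha(e,u)$ for every $u$;
\item[(b)] it avoids $\beta(e,v,x)$ for some $(e,v)\in J$ and some $x$;
\item[(c)] for some $e$ and $u$, it meets $\alpha(e,u)$ and avoids no $\beta(e,v,x)$ with $v\leq u$.
\end{itemize}
\end{itemize}
\end{theorem}

The use of several branches, and of products to force partiality, comes from Liu~\cite{Liu12,Liu15} and Monin and Patey~\cite{MP}. We replace the largeness classes of~\cite{MP} by closed classes of tuples of ultrafilters. The main new ingredient is the notion of validity in Definition~\ref{def:valid}, which makes Lemma~\ref{lem:product} applicable.

\subsection{Conditions}

\begin{definition}
A \emph{condition} consists of a finite set $I$, a non-empty $\Pi^{0,W'}_1$ class $\Cc\subseteq\Sc^I$, and a finite family of \emph{branches}. A branch $b$ has a side $i_b<2$, a non-empty set $I_b\subseteq I$, and a Mathias pair $(F_b,X_b)$ with $F_b\subseteq A_{i_b}$. We require that:
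\begin{itemize}
\item[(C1)] $X_b\in U_j$ for every branch $b$, every $\vec U\in\Cc$ and every $j\in I_b$;
\item[(C2)] for every $\chi:I\to2$, there is a branch $b$ such that $\chi$ has constant value $i_b$ on $I_b$.
\end{itemize}
A set $Y\in\Mc$ is \emph{$b$-large} if there is some $\vec U\in\Cc$ such that $Y\in U_j$ for all $j\in I_b$.
\end{definition}

By (C1), the set $X_b$ is $b$-large, and so is $X_b\cap Y$ whenever $Y$ is. The initial condition has $I=\{0\}$, $\Cc=\Sc$, and one branch for each side, both with pair $(\emptyset,\N)$.

An \emph{extension} of a condition $c$ is a condition in which each branch $b'$ is assigned a \emph{parent} $b$ in $c$. We require that $i_{b'}=i_b$, that the pair of $b'$ extends the pair of $b$, and that every $b'$-large set is $b$-large. There are two basic ways to extend a condition while keeping the same branches.
\begin{itemize}
\item[(E1)] Suppose that $\rho\subseteq A_{i_b}\cap X_b$, and that $Y\subseteq X_b$ is $b$-large with $\rho<Y$. Give $b$ the pair $(F_b\cup\rho,Y)$, and restrict $\Cc$ to the tuples such that $Y\in U_j$ for all $j\in I_b$.
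\item[(E2)] Suppose that $\tau\subseteq A_{i_b}\cap X_b$ and $F_b\cup\tau\in R_r$. Apply (E1) to $\tau$ and the set $\{y\in X_b\cap Y_{r,F_b\cup\tau}:y>\tau\}$. This meets $r$ and leaves $\Cc$ unchanged.
\end{itemize}

For a branch $b$, let $\Oc_b(r)$ be the class of all $\vec U\in(2^\N)^I$ for which there are $\rho\subseteq A_{i_b}\cap X_b$ and $a\in\bigcap_{j\in I_b}U_j$ such that
\[
\rho<W_a\subseteq X_b\quad\text{and}\quad(F_b\cup\rho,W_a)\text{ avoids }r.
\]
Since $A_{i_b}\leq_TW'$, this class is $\Sigma^{0,W'}_1$ uniformly in $r$. We say that $b$ \emph{rejects} $r$ if $\Cc\cap\Oc_b(r)=\emptyset$. Equivalently, no application of (E1) makes the pair of $b$ avoid $r$. In particular, the pair of $b$ does not itself avoid $r$.

Rejection passes from a branch $b$ to each child $b'$. Indeed, witnesses $\rho,Y$ for $b'$ would give witnesses $(F_{b'}\setminus F_b)\cup\rho,Y$ for $b$.

\subsection{Valid branches}

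\begin{definition}[Validity]\label{def:valid}
A \emph{test} for a branch $b$ is a set $T$ of triples $(e,\tau,u)$, c.e.\ in a member of $\Mc$, such that for every $e$ and every $b$-large $Y$ there is a triple $(e,\tau,u)\in T$ with $\tau\subseteq Y$. For a $W$-computable function $h$, let
\[
D_b(T,h)=\{e:\text{some }(e,\tau,u)\in T\text{ has }\tau\subseteq A_{i_b}\cap[0,h(e))\text{ and }u<h(e)\}.
\]
The branch $b$ is \emph{valid} if for every test $T$ for $b$, there is a $W$-computable $h$ such that $D_b(T,h)$ is not small.
\end{definition}

The set $D_b(T,h)$ is $W'$-computable and grows with $h$. Since the empty set is small, every test for a valid branch contains a triple with $\tau\subseteq A_{i_b}$.

\begin{lemma}\label{lem:valid}
The parent of a valid branch is valid, and every condition has a valid branch.
\end{lemma}

\begin{proof}
A test for the parent is a test for the child, and the two branches have the same side. This proves the first assertion.

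Suppose that every branch $b$ of a condition has a test $T_b$ such that $D_b(T_b,h)$ is small for all $W$-computable $h$. Fix $e$. We claim that for every partition $Y_0\sqcup Y_1=\N$, there are a branch $b$ and a triple $(e,\tau,u)\in T_b$ with $\tau\subseteq Y_{i_b}$.

The counterexamples form a $\Pi^0_1$ class relative to a member of $\Mc$. If there is one, then there is one with $Y_0,Y_1\in\Mc$. Take any $\vec U\in\Cc$, and let $\chi(j)$ be the $i$ such that $Y_i\in U_j$. By (C2), there is a branch $b$ such that $Y_{i_b}$ is $b$-large. This contradicts the fact that $T_b$ is a test, and proves the claim.

By compactness, we can $W$-compute from $e$ a number $h(e)$ such that the triple can always be chosen with $\tau\subseteq[0,h(e))$ and $u<h(e)$. Applying this to $A_0\sqcup A_1$ gives $\N=\bigcup_bD_b(T_b,h)$. So $\N$ is small, contradicting the tameness of $W$.
\end{proof}

\subsection{The diagonalization step}

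\begin{lemma}\label{lem:step}
Let $\alpha$ and $\beta$ be computable. Every condition has an extension in which each valid branch $b$ satisfies one of the following:
\begin{itemize}
\item[(a)] for some $e$, its pair avoids $\alpha(e,u)$ for every $u$;
\item[(b)] its pair avoids $\beta(e,v,x)$ for some $(e,v)\in J$ and some $x$;
\item[(c)] for some $e$ and $u$, we have $F_b\in R_{\alpha(e,u)}$ and $X_b\subseteq Y_{\alpha(e,u),F_b}$, and $b$ rejects $\beta(e,v,x)$ for all $v\leq u$ and all $x$.
\end{itemize}
\end{lemma}

\begin{proof}
Go through the branches, and apply (E1) to obtain (a) or (b) whenever this is possible. If it is impossible for a branch, it remains so when $\Cc$ shrinks. In the resulting condition, let $B$ be the set of valid branches satisfying neither (a) nor (b). We may assume that $B\neq\emptyset$.

Let $b\in B$. Since (b) cannot be obtained, $b$ rejects $\beta(e,v,x)$ whenever $(e,v)\in J$. Since (a) cannot be obtained,
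\[
T_b=\{(e,\tau,u):\tau\subseteq X_b\text{ and }F_b\cup\tau\in R_{\alpha(e,u)}\}
\]
is a test for $b$. Choose a $W$-computable $h\geq1$ such that none of the sets $D_b(T_b,h)$, for $b\in B$, is small. Let
\[
E=\Big\{(e_b,v_b)_{b\in B}:\ \Cc\subseteq\bigcup_{b\in B}\bigcup_x\Oc_b(\beta(e_b,v_b,x))\Big\}.
\]
By compactness, $E$ is c.e.\ in $W'$. It is disjoint from $J^B$, because $\Cc$ is non-empty and is disjoint from the union when all the pairs are in $J$. Lemma~\ref{lem:product} provides numbers $e_b\in D_b(T_b,h)$ such that for every $\vec v$ in the finite set $V=\prod_{b\in B}[0,h(e_b))$, the $\Pi^{0,W'}_1$ class
\[
\Cc_{\vec v}=\Cc\setminus\bigcup_{b\in B}\bigcup_x\Oc_b(\beta(e_b,v_b,x))
\]
is non-empty. For each $b\in B$, fix $(e_b,\tau_b,u_b)\in T_b$ with $\tau_b\subseteq A_{i_b}$ and $u_b<h(e_b)$.

The new condition has index set $V\times I$ and class $\prod_{\vec v\in V}\Cc_{\vec v}$. Its branches are as follows.
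\begin{itemize}
\item Each $b\notin B$ has one child for every $\vec v\in V$. This child has the pair of $b$ and the index set $\{\vec v\}\times I_b$.
\item Each $b\in B$ has one child for every $K\subseteq V$ such that $\{v_b:\vec v\in K\}=[0,h(e_b))$. This child has the pair obtained by (E2) from $\tau_b$ and $\alpha(e_b,u_b)$, and the index set $K\times I_b$.
\end{itemize}
Every component of a tuple in the new class lies in $\Cc$. Hence (C1) holds, and a set which is large for a child is large for its parent.

\begin{claim}
Property (C2) holds.
\end{claim}
\begin{proof}
Let $\chi:V\times I\to2$. For each $\vec v$, the old condition has a branch $b(\vec v)$ such that $\chi$ has constant value $i_{b(\vec v)}$ on $\{\vec v\}\times I_{b(\vec v)}$. We are done if some $b(\vec v)$ is outside $B$. Otherwise let $K_b=\{\vec v:b(\vec v)=b\}$ for $b\in B$. Suppose that for every $b\in B$, some $w_b<h(e_b)$ is not the $b$th coordinate of any member of $K_b$. Then $\vec w=(w_b)_{b\in B}$ belongs to no $K_b$, which is absurd. So some $K_b$ defines a child of $b$, and $\chi$ has constant value $i_b$ on $K_b\times I_b$.
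\end{proof}

\begin{claim}
Every child of a branch $b\in B$ satisfies (c).
\end{claim}
\begin{proof}
Consider the child defined by $K$, and let $v\leq u_b$. Choose $\vec v\in K$ with $v_b=v$. Suppose that the child does not reject $\beta(e_b,v,x)$, as witnessed by $\rho$, $a$ and a tuple of the new class. Then $\tau_b\cup\rho$ and $a$ witness that the $\vec v$th component of this tuple lies in $\Oc_b(\beta(e_b,v,x))$. This contradicts the definition of $\Cc_{\vec v}$.
\end{proof}

Every other valid branch has a valid parent outside $B$, from which it inherits (a) or (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Starting from the initial condition, we build a sequence of extensions with three kinds of steps.

Infinitely often, we add a new element to $F_b$ for every valid branch $b$. This can be done by (E1) without changing $\Cc$, since $\{(e,\{y\},0):e\in\N,\ y\in X_b\}$ is a test for $b$.

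For each $r$, we first use (E1) to make every branch either reject $r$ or have a pair avoiding $r$. If $b$ rejects $r$, then $\{(e,\tau,0):e\in\N,\ \tau\subseteq X_b,\ F_b\cup\tau\in R_r\}$ is a test for $b$. So we can then meet $r$ by (E2) on every valid branch which rejects it.

For each pair $\alpha,\beta$, we apply Lemma~\ref{lem:step}.

By Lemma~\ref{lem:valid}, the valid branches form a forest with infinitely many levels, each finite and non-empty. K\"onig's lemma gives an infinite path through it. The pairs along this path satisfy (G1) and (G2). They satisfy (G3) because rejection is inherited, so that a rejected index is never avoided.
\end{proof}

\section{Stable Ramsey's theorem and the pigeonhole hierarchy}

\subsection{Preservation of tameness}

The set $J$ is still arbitrary.

\begin{theorem}\label{thm:preserve}
Let $k\geq0$, and suppose that $Z^{(k)}$ is tame. For every $\Delta^{0,Z}_{k+2}$ set $A$, there is an infinite set $G\subseteq A$ or $G\subseteq\overline A$ such that $(Z\oplus G)^{(k)}$ is tame.
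\end{theorem}

For $k>0$ we use a tower of Scott ideals, as in~\cite{MPhyp}, and link its levels by an analogue of the model-theoretic notion of heir. A reader interested only in Theorem~\ref{thm:A} may take $k=0$ and skip the next lemma.

Given an ultrafilter $U$ on a Scott ideal, call a family $E$ of finite sets \emph{$U$-dense} if every $Y\in U$ includes a member of $E$. Let $\Mc\subseteq\mathcal N$ be Scott ideals and let $U$ be a non-principal ultrafilter on $\Mc$. An ultrafilter $V$ on $\mathcal N$ is an \emph{heir} of $U$ if every $U$-dense family which is c.e.\ in a member of $\Mc$ is $V$-dense.

\begin{lemma}\label{lem:heir}
Every heir of $U$ includes $U$, and is therefore non-principal. If $\Mc$ and $\mathcal N$ have codes $M$ and $N$ with $M'\oplus U\in\mathcal N$, then the heirs of $U$ form a non-empty $\Pi^{0,N'}_1$ class.
\end{lemma}

\begin{proof}
For $Y\in U$, the family $\{\{y\}:y\in Y\}$ is $U$-dense. So every member of an heir meets $Y$, and $Y$ belongs to the heir.

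Uniformly in an index of $E$, being $U$-dense is $\Pi^0_1$ in $M'\oplus U$, and the statement that a given column of $N$ includes a member of $E$ is $\Sigma^{0,N}_1$. Both are decidable in $N'$, so the heirs form a $\Pi^{0,N'}_1$ class.

Call $Y\in\mathcal N$ forbidden if it includes no member of some $U$-dense family which is c.e.\ in a member of $\Mc$. Suppose that finitely many forbidden sets cover $\N$, with associated families $E_1,\dots,E_q$. The covers $Y_1,\dots,Y_q$ of $\N$ in which each $Y_j$ includes no member of $E_j$ form a non-empty $\Pi^0_1$ class relative to a member of $\Mc$. So there is such a cover in $\Mc$. One of its parts belongs to $U$, contradicting density. The forbidden sets thus generate a proper ideal, and any ultrafilter disjoint from this ideal is an heir.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:preserve}]
We define sets $P_l$ and Scott codes $M_l$ over $P_l$, with ideals $\Mc_l$, for $l\leq k$. For $l<k$ we will have $M_l'\equiv_TZ^{(l+1)}$, and $M_k$ will be tame.

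Start with $P_0=Z$. Given $P_l$, choose $M_l$ by the low basis theorem~\cite{JS} if $l<k$, and by Lemma~\ref{lem:basis} if $l=k$. Let $\Sc_l$ be the class of non-principal ultrafilters on $\Mc_0$ if $l=0$, and the class of heirs of $U_{l-1}$ on $\Mc_l$ otherwise. It is a non-empty $\Pi^0_1$ class relative to $M_l'$. If $l<k$, choose $U_l\in\Sc_l$ so that $P_{l+1}=Z^{(l+1)}\oplus U_l$ is low over $Z^{(l+1)}$ when $l+1<k$, and tame when $l+1=k$. The same two basis theorems allow this choice.

A \emph{formula of level $l$} is a $\Pi^{0,Z}_{l+1}$ formula $\varphi(G)$. We write a formula $\varphi$ of level $l+1$ as $(\forall x)\neg\varphi_x$, where each $\varphi_x$ has level $l$. The formulas of level at most $k$ will serve as the indices $r$ of Section~\ref{sec:forcing}.
\begin{itemize}
\item If $\varphi$ has level $0$, write it as $\Phi_e^{Z\oplus G}(e)\uparrow$. Let $R_\varphi=\{F:\Phi^{Z\oplus F}_e(e)\downarrow\}$ and $Y_{\varphi,F}=\N$.
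\item If $\varphi$ has level $l+1$, put $F\in R_\varphi$ if there are $x$ and $Y\in U_l$ such that $F<Y$ and $(F,Y)$ avoids $\varphi_x$. Let $Y_{\varphi,F}$ be such a set $Y$.
\end{itemize}
By induction, the families of level $l$ are uniformly c.e.\ in $P_l$, hence in $P_k\in\Mc_k$. Each $Y_{\varphi,F}$ belongs to all members of $\Sc_k$, and $A\leq_TZ^{(k+1)}\leq_TM_k'$. Apply Theorem~\ref{thm:generic} with $W=M_k$, $\Sc=\Sc_k$ and the partition $A\sqcup\overline A$. We obtain a sequence $(F_s,X_s)$ and a set $G$.

\begin{claim}
If the sequence meets $\varphi$, then $\varphi(G)$ fails. If it avoids $\varphi$, then $\varphi(G)$ holds.
\end{claim}
\begin{proof}
This is clear at level $0$, since the $F_s$ are arbitrarily long initial segments of $G$. Let $\varphi$ have level $l+1$. If the sequence meets $\varphi$, then it avoids some $\varphi_x$, by the choice of $Y_{\varphi,F}$. So $\varphi_x(G)$ holds and $\varphi(G)$ fails.

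Suppose that the sequence avoids $\varphi$, and fix $x$. For all large $s$ we have $F_s\notin R_\varphi$. This means that the family $\{\tau>F_s:F_s\cup\tau\in R_{\varphi_x}\}$ is $U_l$-dense. Passing to heirs $k-l$ times, we see that it is $V$-dense for every $V\in\Sc_k$. By (G1), the pair $(F_s,X_s)$ does not avoid $\varphi_x$. As this holds for all large $s$, the sequence meets $\varphi_x$ by (G2), and $\varphi_x(G)$ fails. Hence $\varphi(G)$ holds.
\end{proof}

The set $J$ is c.e.\ in $(Z\oplus G)^{(k+1)}$. Suppose that $g\leq_T(Z\oplus G)^{(k+1)}$ escapes $J$ and is bounded by $h\leq_T(Z\oplus G)^{(k)}$. By Post's theorem, there are computable families of formulas of level $k$ such that
\[
h(e)\neq u\iff\alpha(e,u)(G),\qquad g(e)=v\iff(\exists x)\,\beta(e,v,x)(G).
\]
Apply (G3) and the claim. In case (a), $h(e)$ has no value. In case (b), $(e,g(e))\in J$. In case (c), $g(e)>h(e)$. Each case is contradictory, so $(Z\oplus G)^{(k)}$ is tame.
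\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Let $k=n-2$, and let $J$ be the graph of the partial function $e\mapsto\Phi_e^{\emptyset^{(k+1)}}(e)$. Then $\emptyset^{(k)}$ is tame. We build $\emptyset=Z_0\leq_TZ_1\leq_T\cdots$ with each $Z_s^{(k)}$ tame, so that every instance of $\D^n_2$ or of weak K\"onig's lemma relative to some $Z_s$ has a solution computable in a later one. For $\D^n_2$ we use Theorem~\ref{thm:preserve}. For weak K\"onig's lemma we use Lemma~\ref{lem:basis} if $k=0$, and the low basis theorem otherwise.

The sets computable in some $Z_s$ form an $\omega$-model of $\wkl+\D^n_2$. A $Z_s$-computable function is its own bound, so it does not escape $J$.
\end{proof}

\subsection{Relations to other principles}

We refer to~\cite{Pat} for the definitions of the principles below.

\begin{corollary}
The model constructed for Theorem~\ref{thm:A} has the following properties.
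\begin{itemize}
\item[(i)] It satisfies $\mathsf{SEM}$, $\mathsf{STS}(2)$ and $\mathsf{SFS}(2)$, but none of $\mathsf{EM}$, $\ts(2)$, $\fs(2)$, $\mathsf{IPT}^2_2$ and $\coh$.
\item[(ii)] There is a computable $f:[\N]^2\to2$ such that every infinite set in the model contains an order-preserving copy of every finite 2-coloring of pairs.
\end{itemize}
\end{corollary}

\begin{proof}
The three stable principles follow from $\srt^2_2$, and each of $\mathsf{EM}$, $\ts(2)$, $\fs(2)$ and $\mathsf{IPT}^2_2$ implies $\dnr[\emptyset']$ \cite[Sections~3 and~4]{Pat}. The jump of a set cohesive for the primitive recursive sets computes a $\{0,1\}$-valued function d.n.c.\ relative to $\emptyset'$~\cite{JSt}, which tameness excludes. For (ii), Mimouni and Patey~\cite{MiP} constructed a computable $f$ such that every infinite set omitting some finite pattern computes a function d.n.c.\ relative to $\emptyset'$.
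\end{proof}

The following standard argument shows that Theorem~\ref{thm:B} is optimal.

\begin{lemma}\label{lem:positive}
Every $\omega$-model of $\D^{\ell+2}_2$ satisfies $\dnr[\emptyset^{(\ell)}]$.
\end{lemma}

\begin{proof}
Fix $Z$ in the model. We build $A\leq_TZ^{(\ell+1)}$ in stages. At stage $e$, check whether $\Phi_e^{Z^{(\ell)}}(e)$ codes a set of $2e+2$ numbers, all at least $e$. If so, take two of them which have not been used, put one in $A$ and keep the other out. Numbers which are never used stay out of $A$. Given an infinite subset $H$ of $A$ or of $\overline A$, map $e$ to the code of the first $2e+2$ members of $H\cap[e,\infty)$. This function is d.n.c.\ relative to $Z^{(\ell)}$.
\end{proof}

A 2-bounded coloring $f$ of pairs is \emph{rainbow-stable} if for every $x$, either some $y\neq x$ satisfies $f(x,s)=f(y,s)$ for almost all $s$, or for almost all $s$ no $y\neq x$ does. The restriction of $\rrt^2_2$ to these colorings is $\srrt^2_2$. Patey showed that it provides, for every total $\Delta^0_2$ function $g$, a function which differs from $g$ everywhere \cite[Lemma~5.7]{Pat}. He asked whether $\coh+\srrt^2_2$ implies $\rrt^2_2$ over $\rca$. We settle the case of $\omega$-models, and leave provability in $\rca$ open.

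\begin{theorem}\label{thm:coh}
Every $\omega$-model of $\coh+\srrt^2_2$ satisfies $\rrt^2_2$.
\end{theorem}

\begin{proof}
Fix $Z$ in the model. Take $Z$-computable functions $j_0,j_1$ such that $\langle j_0(e,s),j_1(e,s)\rangle$ converges to $\Phi^{Z'}_e(e)$ whenever the latter is defined. By $\coh$, we may pass to a subsequence of stages, belonging to the model, along which each $j_i(e,\cdot)$ is eventually constant or tends to infinity.

Let $p(e,s)=1$ if $j_1(e,s)=0$, and $p(e,s)=0$ otherwise. Let $m(e)$ be the least stage from which $p(e,\cdot)$ is constant. The function $g(e)=\lim_s\min(j_0(e,s),m(e))$ is total and $\Delta^0_2$ in a member of the model. So the model contains a function $d$ which differs from $g$ everywhere.

Suppose that $\Phi^{Z'}_e(e)=\langle d(e),p(e,d(e))\rangle$. Then $g(e)=\min(d(e),m(e))$, so $d(e)>m(e)$. It follows that $\lim_sp(e,s)=p(e,d(e))=\lim_sj_1(e,s)$, contradicting the definition of $p$. Hence $\dnr[\emptyset']$ holds in the model, and Miller's theorem applies.
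\end{proof}

\section{Rainbow Ramsey theorem for triples}

A model of all the principles $\D^n_2$ satisfies every $\dnr[\emptyset^{(\ell)}]$, so Theorem~\ref{thm:C} needs a different invariant. We use a form of hyperimmunity with several rounds. A notion with two rounds was used by Liu and Patey~\cite{LP} for other separations.

\subsection{Moderate functions}

In this section $h^j$ denotes the $j$th iterate of $h$. Let $t^Z(n)$ be the largest running time of a convergent computation $\Phi^Z_e(e)$ with $e\leq n$, or $0$ if there is none. Define
\[
\gamma^Z_0(n)=n+1+t^Z(n),\qquad\gamma^Z_{k+1}(n)=(\gamma^Z_k)^{n+2}(n).
\]
These functions are strictly increasing in both $n$ and $k$.

\begin{definition}
A function is \emph{$Z$-moderate} if it is bounded by $\gamma^Z_k$ for some $k$.
\end{definition}

The $Z$-moderate functions include the primitive recursive ones. They are closed under maxima, under composition, and under the operation taking $h$ to $n\mapsto\max_{j\leq2n+4}h^j(n)$. We use two more facts.
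\begin{itemize}
\item[(M1)] If $\psi$ is partial $Z$-computable, then $n\mapsto\max\{\psi(x):x\leq n,\ \psi(x)\downarrow\}$ is $Z$-moderate. Indeed, one finds primitive recursively in $x$ a program which computes $\psi(x)$, runs for $\psi(x)$ more steps and halts.
\item[(M2)] If $t^Y$ is $Z$-moderate, then every $Y$-moderate function is $Z$-moderate, because $\gamma_0^Y\leq\gamma_j^Z$ implies $\gamma_k^Y\leq\gamma_{j+k}^Z$. By (M1), this applies whenever $Y\leq_TZ$.
\end{itemize}

\begin{lemma}\label{lem:modbasis}
Every non-empty $\Pi^{0,Z}_1$ class $\Pc\subseteq2^\N$ has a member $X$ such that every $(Z\oplus X)$-moderate function is $Z$-moderate.
\end{lemma}

\begin{proof}
We follow the proof of the low basis theorem. For a binary string $\sigma$, let $\Pc_\sigma$ be the class of $X\in\Pc$ such that $\Phi^{Z\oplus X}_e(e)\uparrow$ whenever $\sigma(e)=0$. Let $S\in2^\N$ be lexicographically least such that every $\Pc_{S{\upharpoonright}e}$ is non-empty, and take $X$ in their intersection.

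If $\Phi_e^{Z\oplus X}(e)\downarrow$, then $S(e)=1$, so the computation converges on all of $\Pc_{S{\upharpoonright}e}$. By compactness, its running time is bounded by a partial $Z$-computable function of the string $S{\upharpoonright}e$. Apply (M1) and (M2).
\end{proof}

\subsection{Rich sets}

Let $f:[\N]^2\to\N$. A \emph{request} on an interval $[m,m']$ is a function $p:[m,m']\to[0,m']$. We put
\[
N_p=\{y>m':f(x,y)=p(x)\text{ for all }x\in[m,m']\}.
\]
Distinct requests on the same interval give disjoint sets. Below, $h$ and $H$ range over functions lying above the identity.

\begin{definition}[Richness]
Let $S,E\subseteq\N$. The set $S$ is always \emph{$(h,0)$-rich over $E$}. It is \emph{$(h,r+1)$-rich over $E$} if there is an $m\in E$ such that $[m,h(m)]\subseteq S$, and $S\cap N_p$ is $(h,r)$-rich over $E$ for every request $p$ on $[m,h(m)]$. We omit $E$ when $E=\N$.

A set $Z$ is \emph{slow} for $f$ if $[n,\infty)$ is $(h,r)$-rich for all $n$ and $r$ and every $Z$-moderate $h$.
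\end{definition}

Richness persists when $S$ or $E$ grows, and when $r$ decreases.

\begin{lemma}\label{lem:rich}\
\begin{itemize}
\item[(i)] If $h\leq H$ on $E$ and $S$ is $(H,r)$-rich over $E$, then $S$ is $(h,r)$-rich over $E$.
\item[(ii)] If $S$ is $(H,r)$-rich, then it is so over a finite set $E$ such that the intervals $[m,H(m)]$, for $m\in E$, are pairwise disjoint subsets of $S$.
\item[(iii)] If $S$ is $(H,r_0+r_1)$-rich over $E_0\cup E_1$, then it is $(H,r_i)$-rich over $E_i$ for some $i<2$.
\end{itemize}
\end{lemma}

\begin{proof}
Each part is an induction on the number of rounds. For (i), a request $p$ on $[m,h(m)]$ extends to a request $p'$ on $[m,H(m)]$, and $N_{p'}\subseteq N_p$. For (ii), the finitely many sets $S\cap N_p$ are pairwise disjoint and lie above $H(m)$.

For (iii), we may assume that $r_0,r_1>0$, and by symmetry that the witness $m$ is in $E_0$. If every $S\cap N_p$ is $(H,r_0-1)$-rich over $E_0$, then $S$ is $(H,r_0)$-rich over $E_0$. Otherwise, by the induction hypothesis, some $S\cap N_p$ is $(H,r_1)$-rich over $E_1$, and then so is $S$.
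\end{proof}

\begin{lemma}\label{lem:f}
There is a $\Delta^0_2$ coloring $f$ for which $\emptyset$ is slow.
\end{lemma}

\begin{proof}
The function $H(n)=\gamma^\emptyset_n(n)$ is $\emptyset'$-computable, and it bounds $\gamma^\emptyset_k$ on $[k,\infty)$. We define the columns $f(\cdot,y)$ in increasing order of $y$, with oracle $\emptyset'$.

We describe a procedure with two parameters: a number $r$, and a finite partial function $q$ whose domain lies below the first undefined column $m$. It defines finitely many columns, all extending $q$, and their indices form an $(H,r)$-rich interval. For $r=0$ it does nothing. For $r+1$, it first defines the columns in $[m,H(m)]$ to agree with $q$ and to be $0$ elsewhere. It then calls itself with parameters $r$ and $q\cup p$, for each request $p$ on $[m,H(m)]$ in turn.

Run the procedure with $q=\emptyset$ for $r=1,2,\dots$, and apply Lemma~\ref{lem:rich}(i).
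\end{proof}

We fix this coloring $f$ from now on.

\begin{lemma}\label{lem:nosolution}
There are computable instances of $\ts(3)$ and of $\rrt^3_2$ to which no slow set computes a solution.
\end{lemma}

\begin{proof}
Let $(f_s)$ be a computable approximation of $f$. The instance of $\ts(3)$ is $(x,y,s)\mapsto f_s(x,y)$. For $x<y<s$ and $x'=f_s(x,y)$, let
\[
g(x,y,s)=\begin{cases}
\langle x',y,s\rangle&\text{if }x'<x\text{ and }f_s(x',y)=x,\\
\langle x,y,s\rangle&\text{otherwise.}
\end{cases}
\]
The color $\langle x,y,s\rangle$ can be given only to $(x,y,s)$ and $(f_s(x,y),y,s)$, so $g$ is 2-bounded.

Let $R$ be an infinite set computable in a slow set, and let $v\in\N$. Take an $R$-computable $h\geq v$ such that each interval $[m,h(m)]$ contains two members of $R$. Since $\N$ is $(h,2)$-rich, there is an $m$ such that $R$ meets $N_p$ for every request $p$ on $[m,h(m)]$. Fix $x'<x$ in $R\cap[m,h(m)]$.

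A request with $p(x)=v$ gives $y\in R$ such that $f_s(x,y)=v$ for all large $s\in R$. As $v$ is arbitrary, $R$ is not thin. A request with $p(x)=x'$ and $p(x')=x$ gives $y\in R$ such that $g(x,y,s)=g(x',y,s)$ for all large $s\in R$. So $R$ is not a rainbow.
\end{proof}

\subsection{Preservation of slowness}

The next theorem places no restriction on the complexity of the instance.

\begin{theorem}\label{thm:slow}
Let $Z$ be slow. For every set $A$, there is an infinite set $G\subseteq A$ or $G\subseteq\overline A$ such that $Z\oplus G$ is slow. There is also a set $G$, cohesive for the $Z$-computable sets, such that $Z\oplus G$ is slow.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:modbasis}, fix a Scott code $W$ over $Z$ such that all $W$-moderate functions are $Z$-moderate. Let $A_0=A$ and $A_1=\overline A$. If an infinite column of $W$ is included in some $A_i$, then it satisfies the first assertion. We therefore assume that every infinite column meets both sides. For the second assertion, take any $A$ with this property.

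We use the forcing of Cholak, Jockusch and Slaman~\cite{CJS}. A condition is now a triple $(F_0,F_1,a)$, where $F_i\subseteq A_i$ is finite, $W_a$ is infinite and $F_0\cup F_1<W_a$. Extension is Mathias extension on both sides. We identify a condition with a canonical code, which exceeds all members of $F_0\cup F_1$. The condition \emph{forces} a property of $G_i$ if the property holds for every infinite $G_i$ with $F_i\subseteq G_i\subseteq F_i\cup W_a$. It \emph{decides $e$ on side $i$} if either $\Phi_e^{Z\oplus F_i}(e)\downarrow$, or it forces $\Phi^{Z\oplus G_i}_e(e)\uparrow$.

\begin{claim}
There is a $Z$-moderate $H$ such that for every condition $c\leq n$ and all $e_0,e_1\leq n$, some extension of $c$ with code at most $H(n)$ decides $e_i$ on side $i$ for some $i<2$.
\end{claim}
\begin{proof}
Let $c=(F_0,F_1,a)$. Consider the class of partitions $Y_0\sqcup Y_1=W_a$ such that there are no $i<2$ and $\tau\subseteq Y_i$ with $\Phi_{e_i}^{Z\oplus(F_i\cup\tau)}(e_i)\downarrow$. It is $\Pi^0_1$ relative to $Z\oplus W_a$.

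If this class is non-empty, we compute column numbers for the two parts of one of its members. One part is infinite, and we replace $W_a$ by it. If the class is empty, a $W$-computable search finds a number $t$ such that every partition has a witness $\tau\subseteq[0,t]$. We add to $F_i$ such a witness $\tau\subseteq A_i\cap W_a$, and replace $W_a$ by $W_a\setminus[0,t]$.

In each case, the new condition belongs to a finite list of triples produced from $(c,e_0,e_1)$ by a partial $W$-computable function. Apply (M1) to $W$.
\end{proof}

\begin{claim}
For every $k$, there is a $Z$-moderate $H_k$ such that every condition $c\leq n$ has an extension, with code at most $H_k(n)$, which forces $\gamma_k^{Z\oplus G_i}(n)\leq H_k(n)$ for some $i<2$.
\end{claim}
\begin{proof}
We take all bounds increasing and above the identity. For $k=0$, apply the previous claim repeatedly to the least undecided indices of the two sides. After at most $2n+1$ steps, one side has decided every $e\leq n$. The convergent computations among these halt within $\max F_i$ steps. So we can take $H_0(n)=n+1+H^{2n+1}(n)$.

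For $k+1$, let $n_j=(H_k)^j(n)$, and apply the statement for $k$ successively at $n_0,\dots,n_{2n+2}$. For some side $i$, the resulting condition forces $\gamma_k^{Z\oplus G_i}(n_j)\leq n_{j+1}$ for at least $n+2$ values of $j$. By monotonicity, it forces $\gamma_{k+1}^{Z\oplus G_i}(n)\leq n_{2n+3}$. So we can take $H_{k+1}(n)=(H_k)^{2n+3}(n)$.
\end{proof}

\begin{claim}
For every $s$, every condition $c$ has an extension which, for some $i<2$, forces $[s,\infty)$ to be $(\gamma_s^{Z\oplus G_i},s)$-rich.
\end{claim}
\begin{proof}
Let $n=\max(c,s)$. Since $Z$ is slow, $[n,\infty)$ is $(H_s,2s)$-rich. By Lemma~\ref{lem:rich}(ii), it is so over a set $E=\{m_1<\dots<m_q\}$ with $n\leq m_1$ and $H_s(m_j)<m_{j+1}$. We can therefore apply the previous claim successively at $m_1,\dots,m_q$. This yields an extension of $c$ and a partition $E=E_0\cup E_1$ such that $\gamma_s^{Z\oplus G_i}\leq H_s$ is forced on $E_i$, for each $i<2$. Conclude by parts (iii) and (i) of Lemma~\ref{lem:rich}.
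\end{proof}

We now build a descending sequence of conditions. At step $s$, apply the last claim, add an element to each of $F_0$ and $F_1$, and shrink the reservoir into $W_s$ or its complement. The two resulting sets $G_0\subseteq A_0$ and $G_1\subseteq A_1$ are infinite and cohesive for the $Z$-computable sets. Some side $i$ occurs in the last claim for infinitely many $s$. For this side, $Z\oplus G_i$ is slow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Start from $\emptyset$, which is slow by Lemma~\ref{lem:f}. Iterating Lemma~\ref{lem:modbasis} and Theorem~\ref{thm:slow} gives an increasing sequence of slow sets which generates an $\omega$-model of $\wkl$, $\coh$ and every $\D^n_2$. This model satisfies $\rt^2_2$, since it satisfies $\coh+\D^2_2$. By Lemma~\ref{lem:nosolution}, it satisfies neither $\ts(3)$ nor $\rrt^3_2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
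Part (i) follows from Theorem~\ref{thm:B} and Lemma~\ref{lem:positive}. For $m=2$, part (ii) follows from (i) and Miller's theorem. For $m\geq3$ it follows from Theorem~\ref{thm:C}, since $\rrt^{m+1}_2$ implies $\rrt^m_2$: replace a coloring $g$ by $(\vec x,s)\mapsto\langle g(\vec x),s\rangle$.
\end{proof}

\end{document}
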